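\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, tikz}

\title{Self--intersecting systems of tunnels in hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bdy}{\partial}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PSL}{{\mathrm{PSL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\begin{abstract}
Burton and Purcell found one--cusped, finite volume hyperbolic
3--manifolds with a system of $n$ tunnels, $n-1$ of which have
geodesic representatives arbitrarily close to self--intersecting.  We
give a short, elementary proof of a stronger statement.  For every
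$n\geq 2$, there is such a manifold, of tunnel number $n$, with a
system of $n$ tunnels whose geodesic representatives all actually
self--intersect.  Hence none of these tunnels is isotopic to a
geodesic.  The proof keeps the hyperbolic structure fixed and performs
one handle slide for each tunnel.  It applies equally to core tunnels
of compression bodies.
\end{abstract}

\maketitle

\section{Introduction}

An essential arc running from cusp to cusp in a hyperbolic 3--manifold
is homotopic to a unique geodesic.  It is much harder to decide
whether the homotopy can be improved to an isotopy, even for arcs as
topologically simple as unknotting tunnels.

Let $M$ be a compact orientable 3--manifold whose boundary is a torus.
Disjoint, properly embedded arcs $\tau_1, \dots, \tau_n$ form a
\emph{tunnel system} if drilling them out of $M$ leaves a handlebody.
The least possible $n$ is the \emph{tunnel number} of $M$, and when
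$n=1$ the arc is called an \emph{unknotting tunnel}.  Adams asked
whether an unknotting tunnel of a hyperbolic manifold must be isotopic
to a geodesic, having proved this for manifolds with two cusps
\cite{Adams}.  The answer is yes for 2--bridge knots, by Adams and Reid
\cite{AdamsReid}, and for generic Dehn fillings, by Cooper, Futer, and
Purcell \cite{CFP}.  Lackenby and Purcell conjectured the analogous
statement for geometrically finite structures on the
$(1;2)$--compression body \cite{LackenbyPurcell}.

Burton and Purcell considered systems of $n \geq 2$ tunnels \cite{BP}.
They first found geometrically finite structures on the
$(1;n+1)$--compression body in which $n-1$ core tunnels are homotopic
to self--intersecting geodesics.  From these they obtained their main
theorem \cite[Theorem~1.2]{BP}: for each $\epsilon>0$, some
one--cusped, finite volume hyperbolic manifold has a system of $n$
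tunnels, $n-1$ of which are homotopic to geodesics that pass within
$\epsilon$ of themselves, in the sense that each runs twice through a
ball of radius $\epsilon$.  The passage to finite volume uses the
density of maximal cusps \cite{CCHS}, Thurston's uniformization
theorem, and bilipschitz control of Dehn filling \cite{BrockBromberg}.
To arrange that the tunnel number is exactly $n$
\cite[Section~4.3]{BP}, they also use theorems of Scharlemann and
Tomova \cite{ScharlemannTomova} and of Maher and Schleimer
\cite{MaherSchleimer}.  Because the geometry is perturbed along the
way, their argument leaves open whether the geodesics can really
self--intersect in finite volume, and whether the tunnels can fail to
be isotopic to geodesics.

In this paper, we prove stronger forms of these results with none of
that machinery.

\begin{theorem}\label{thm:compress}
For every $n\geq 2$, the $(1;n+1)$--compression body has a
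geometrically finite hyperbolic structure without rank one cusps, and
a system of $n$ core tunnels, each homotopic to a geodesic with a
transverse self--intersection.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $n\geq 2$, there is a one--cusped, finite volume hyperbolic
3--manifold of tunnel number $n$ with a system of $n$ tunnels, each
homotopic to a geodesic with a transverse self--intersection.  In
particular, none of these tunnels is isotopic to a geodesic.
\end{theorem}

Here \emph{transverse} means that the geodesic passes through some
point along two different tangent lines.  Every embedded ball centered
at that point then has two distinct diameters lying on the geodesic.
So Theorem~\ref{thm:main} gives the main theorem of \cite{BP},
including its tunnel number $n$ version, with a single manifold and a
single tunnel system serving for all $\epsilon$.

Both theorems come from one observation, Proposition~\ref{prop:slide}.
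Before sliding one tunnel over another, we are free to drag its
endpoint around the cusp torus.  In the universal cover, this moves
one end of the resulting geodesic by any vector we like in the cusp
lattice.  If the parabolic fixed points are rational with respect to
that lattice, then we can make the geodesic lie over a line in a
lattice direction, and make it long enough to cross its own translate.
Rationality holds in every finite cover of the figure--eight knot
complement, and the cyclic covers already give
\cite[Theorem~1.2]{BP}; see Proposition~\ref{prop:cyclic}.  To control
the tunnel number as well, we use a surface bundle and a count of
mod~2 homology.  The proof of Theorem~\ref{thm:main} does not use
Theorem~\ref{thm:compress}, and neither proof uses a result of
\cite{BP}.

Two ideas are taken from Burton and Purcell: sliding one tunnel over
another, and detecting a crossing by collinearity in $\CC$
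\cite[Section~3]{BP}.  They fix the slide and deform the structure
until a crossing appears, whereas we fix the structure and choose the
slide.  Our crossings occur inside immersed totally geodesic surfaces,
which are a familiar source of non--simple geodesics; see Jones and
Reid \cite{JonesReid}.  The topological tools, namely handle slides,
tunnels lying in a fiber, and the homological bound on Heegaard genus,
are all classical.

Finally, a slide requires two tunnels, so we say nothing about Adams'
original question.  Nor do we address whether every one--cusped
manifold has \emph{some} geodesic tunnel system
\cite[Question~1.3]{BP}.  Since our examples are arithmetic, it is
also natural to ask the following.

\begin{question}
Does every one--cusped, finite volume hyperbolic 3--manifold of tunnel
number $n\geq 2$ have a system of $n$ tunnels, one of which is not
isotopic to a geodesic?
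\end{question}

\section{Background}

This section fixes terminology and collects the standard facts that we
use.  Throughout, $M$ is a compact orientable 3--manifold with a
distinguished torus boundary component $\bdy_0 M$.

\subsection{The topology of tunnel systems}

A general reference for this material is \cite{Scharlemann}.  The
\emph{$(1;n+1)$--compression body} $C$ is the orientable manifold
formed from $T^2\times[0,1]$ by attaching $n$ 1--handles along
$T^2\times\{1\}$.  We take $\bdy_0 C = T^2\times\{0\}$, and write
$\bdy_+C$ for the other boundary component, which has genus $n+1$.

\begin{define}\label{def:system}
An \emph{arc system} in $M$ is a collection $\tau_1,\dots,\tau_n$ of
disjoint, properly embedded arcs with endpoints on $\bdy_0M$.  Let $W$
be a regular neighborhood of $\bdy_0M\cup\tau_1\cup\dots\cup\tau_n$.
The closure of $M\setminus W$ is the \emph{exterior} of the system.
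The arcs form a \emph{tunnel system} if $\bdy M=\bdy_0M$ and the
exterior is a handlebody.  They form a system of \emph{core tunnels}
if $M=C$ and the exterior is a collar of $\bdy_+C$.
\end{define}

Note that $W$ is a $(1;n+1)$--compression body, with one handle for
each arc.  Thus core tunnels are the cores of the 1--handles in some
handle structure on $C$, extended vertically to $\bdy_0C$.  For a
tunnel system, the exterior has genus $n+1$, and $M$ is recovered from
it by attaching $n$ 2--handles.  Hence
\begin{equation}\label{eq:homology}
\dim H_1(M;\ZZ/2) \leq n+1
\quad\text{if $M$ has a system of $n$ tunnels.}
\end{equation}

\begin{define}\label{def:slide}
Let $\tau$ and $\sigma$ be different arcs of an arc system, both
oriented.  Let $c$ be a path in $\bdy_0M$ from the terminal point of
$\tau$ to the initial point of $\sigma$, whose interior avoids all
endpoints of the system.  Drag the end of $\tau$ along $c$, and then
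alongside $\sigma$ until it returns to $\bdy_0M$.  This replaces
$\tau$ by an arc $\tau'$ homotopic to $\tau\cdot c\cdot\sigma$, and
leaves the other arcs alone.  We call this a \emph{slide} of $\tau$
over $\sigma$ along $c$.
\end{define}

The path $c$ need not be simple, since moving one endpoint in the
complement of the others is an isotopy of the system, whatever route
is taken.  A slide is a handle slide in $W$, so it does not change the
isotopy class of $W$.  It therefore takes tunnel systems to tunnel
systems, and core tunnels to core tunnels.

\subsection{Hyperbolic geometry of the cusp}

Suppose the interior of $M$ is $\HH^3/\Gamma$, with $\bdy_0M$
corresponding to a rank two cusp.  We use the upper half space model,
normalized so that $\infty$ lies over this cusp.  The stabilizer of
$\infty$ consists of the translations $z\mapsto z+\lambda$, for
$\lambda$ in a lattice $\Lambda\subset\CC$.

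Identify $\bdy_0M$ with an embedded horospherical torus.  Its preimage
in $\HH^3$ is a union of disjoint horospheres $S_z$, one centered at
each point $z$ of the orbit $\Gamma(\infty)$.  An arc $\tau$ with
endpoints on $\bdy_0M$ lifts to an arc from some $S_a$ to some $S_b$.
It is \emph{essential}, that is, not homotopic into $\bdy_0M$, exactly
when $a\neq b$.  In that case $\tau$, extended out the cusp, is
properly homotopic to a unique geodesic: the projection of the
geodesic $(a,b)$ with ideal endpoints $a$ and $b$.  If this projection
self--intersects, then $\tau$ is not isotopic to a geodesic.

\begin{define}
We say $\Gamma$ is \emph{rational} if every point of $\Gamma(\infty)$
other than $\infty$ lies in $\QQ\Lambda$, the rational span of
$\Lambda$.
\end{define}

\begin{lemma}\label{lem:rational}
If a finite index subgroup $\Gamma'$ of $\Gamma$ lies in $\PSL(2,K)$,
for an imaginary quadratic field $K$, then $\Gamma$ is rational.
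\end{lemma}

\begin{proof}
The translations in $\Gamma'$ form a finite index sublattice of
$\Lambda$ contained in $K$.  As $K$ has dimension two over $\QQ$, we
get $\QQ\Lambda=K$.  Any $z\in\Gamma(\infty)$ is fixed by a parabolic
of $\Gamma$, and so by a power
$\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$ of it
lying in $\Gamma'$.  If $z\neq\infty$, then $z=(p-s)/2r\in K$.
\end{proof}

\subsection{The figure--eight knot complement}\label{sec:eight}

Let $E$ denote the exterior of the figure--eight knot.  We need three
classical facts.

\begin{enumerate}
\item[(E1)] The interior of $E$ is $\HH^3/\Gamma_E$, of finite volume,
  where $\Gamma_E$ is generated by
  $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
  $\left[\begin{smallmatrix}1&0\\-\omega&1\end{smallmatrix}\right]$,
  with $\omega=e^{2\pi i/3}$ \cite{Riley}.  In particular,
  $\Gamma_E<\PSL(2,\QQ(\omega))$.
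\item[(E2)] Like every 2--bridge knot exterior, $E$ has an unknotting
  tunnel; see for example \cite{AdamsReid}.
\item[(E3)] Let $T=(\RR^2\setminus\ZZ^2)/\ZZ^2$ be the punctured
  torus, and let
  $A=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$.  The
  infinite cyclic cover of $\HH^3/\Gamma_E$ can be identified with
  $T\times\RR$ so that $(x,t)\mapsto(Ax,t+1)$ generates the deck
  group, and $(x,t)\mapsto(-x,t)$ is an isometry.
\end{enumerate}

The isometry in (E3) is the hyperelliptic involution of the fiber.  It
can be seen in the monodromy triangulation
\cite[Sections~3 and~4]{Gueritaud}, which describes $T\times\RR$ as a
stack of ideal tetrahedra, each lying over a parallelogram in $T$.
For the monodromy $A$ these tetrahedra are all regular, and the
involution acts on each one by a half turn.

\section{Tunnel systems with self--intersecting geodesics}

In this section, we prove the proposition on which both theorems rest,
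and then apply it to compression bodies.

\subsection{Choosing a slide}

\begin{prop}\label{prop:slide}
Suppose $\Gamma$ is rational.  Then any arc system of $n\geq2$
essential arcs in $M$ can be changed, by $n$ slides, into one in which
every arc is homotopic to a geodesic with a transverse
self--intersection.
\end{prop}

\begin{proof}
Let $\tau$ and $\sigma$ be different arcs of the system.  Lift $\tau$
to an arc $\tilde\tau$ from $S_a$ to $S_\infty$, and lift $\sigma$ to
an arc $\tilde\sigma$ from $S_\infty$ to $S_b$.  The arcs are
essential, so $a,b\in\CC$.  After translating $\tilde\sigma$ by an
element of $\Lambda$, we may assume $b\neq a$.  By rationality, there
is a positive integer $m$ such that
\[ \mu = m(b-a) \in \Lambda. \]

The translate $\tilde\sigma+\mu$ is a lift of $\sigma$ running from
$S_\infty$ to $S_{b+\mu}$.  Join the terminal point of $\tilde\tau$ to
the initial point of $\tilde\sigma+\mu$ by a path in $S_\infty$ whose
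interior avoids the discrete set of lifted endpoints.  Slide $\tau$
over $\sigma$ along the projection of this path.  The new arc $\tau'$
has a lift running from $S_a$ to $S_{b+\mu}$.

Because $\mu$ is a positive multiple of $b-a$, the four points
\[ a-\mu, \qquad a, \qquad b, \qquad b+\mu \]
are distinct and lie on a line in this order.  In particular $\tau'$
is essential.  Its geodesic representative lifts to $(a,b+\mu)$, and
also to the translate $(a-\mu,b)$.  These are semicircles in the same
vertical plane with interleaved endpoints, so they cross transversely;
see Figure~\ref{fig:cross}.  As the covering map is a local isometry,
the crossing projects to a transverse self--intersection.

This slide changes only $\tau$, and all arcs remain essential.  So we
may apply it to each of the $n$ arcs in turn.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (-2.8,0) -- (3.8,0);
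\draw[thick] (3,0) arc (0:180:1.5);
\draw[thick,dashed] (1,0) arc (0:180:1.5);
\fill (0.5,1.118) circle (1.6pt);
\node at (-2,-0.3) {$a-\mu$};
\node at (0,-0.3) {$a$};
\node at (1,-0.3) {$b$};
\node at (3,-0.3) {$b+\mu$};
\end{tikzpicture}
\caption{Two lifts of the geodesic homotopic to $\tau'$.}
\label{fig:cross}
\end{figure}

\subsection{Compression bodies}

It now suffices to exhibit one rational structure.  We use a simple
Ford domain of the kind in \cite{BP, LackenbyPurcell}, taking care
that the matrices have entries in $\ZZ[i]$.

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $\Gamma<\PSL(2,\ZZ[i])$ be generated by $z\mapsto z+6n$,
$z\mapsto z+3i$, and
\[ \gamma_j(z) = 6j+3-\frac{1}{z-6j}, \qquad j=1,\dots,n. \]
The map $\gamma_j$ takes the outside of the unit hemisphere centered
at $6j$ to the inside of the unit hemisphere centered at $6j+3$.
These $2n$ hemispheres have disjoint closures, lying over the interior
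of the rectangle $[\frac92,6n+\frac92]\times[-\frac32,\frac32]$.  Let
$P$ be the region over the rectangle and outside the hemispheres.

The generators pair the faces of $P$.  The only edges are the four
vertical ones, which form one cycle with total angle $2\pi$.  Faces
meet at infinity only along the vertical sides, which are paired by
translations.  By the Poincar\'e polyhedron theorem
\cite{EpsteinPetronio}, $\HH^3/\Gamma$ is the manifold obtained by
gluing up $P$.  Gluing the vertical sides gives a thickened torus, and
gluing each pair of hemispheres adds a 1--handle, so this manifold is
the interior of the $(1;n+1)$--compression body.  It is geometrically
finite because $P$ has finitely many sides, and it has no rank one
cusps because its conformal boundary is a closed surface.

The vertical rays above the tops of the $j$th pair of hemispheres join
to form the extended core of the $j$th handle.  This arc lifts to the
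geodesic $(6j,\infty)$, so it is essential.  Now apply
Lemma~\ref{lem:rational} and Proposition~\ref{prop:slide} to these $n$
core tunnels.
\end{proof}

\section{Finite volume manifolds}

In this section, we apply Proposition~\ref{prop:slide} to manifolds
commensurable with the figure--eight knot complement.

\subsection{Cyclic covers}

We begin with examples that prove \cite[Theorem~1.2]{BP} as it is
stated there, with no claim about the tunnel number.

\begin{prop}\label{prop:cyclic}
For $n\geq2$, the $n$--fold cyclic cover of the figure--eight knot
complement has one cusp, and has a system of $n$ tunnels, each
homotopic to a geodesic with a transverse self--intersection.
\end{prop}

\begin{proof}
The cover has one cusp because a meridian maps to a generator of the
deck group.  Let $\tau$ be an unknotting tunnel for $E$, as in (E2),
with neighborhood $W$ and exterior $V$ as in
Definition~\ref{def:system}.  Both $\pi_1(W)$ and $\pi_1(V)$ surject
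onto $\pi_1(E)$.  The first surjection shows that $\tau$ is essential,
as otherwise $\pi_1(E)$ would be a quotient of $\ZZ^2$.  The second
shows that the preimage of the handlebody $V$ is connected, and so is
again a handlebody.  Thus the $n$ lifts of $\tau$ form a tunnel system
of essential arcs.  By (E1) and Lemma~\ref{lem:rational},
Proposition~\ref{prop:slide} applies.
\end{proof}

\subsection{Tunnel number $n$}

To obtain a system that is also minimal, we choose a surface bundle
for which \eqref{eq:homology} is sharp.

\begin{lemma}\label{lem:bundle}
For every $n\geq2$, there is a one--cusped, finite volume hyperbolic
manifold $\HH^3/\Gamma$ such that
\begin{enumerate}
\item\label{item:rat} $\Gamma$ is rational,
\item\label{item:sys} the manifold has a tunnel system of $n$
  essential arcs, and
\item\label{item:num} its tunnel number is $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
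First we build the fiber.  View the rectangle $[0,n-1]\times[0,1]$ as
a $2n$--gon with unit sides, whose vertices $v_0,\dots,v_{2n-1}$, in
cyclic order, are its integer points.  Let $\iota$ be the half turn
about its center.  Delete the vertices, and glue each side $s$ to
$\iota(s)$ by a translation.  The result is an orientable punctured
surface $F$, and reduction modulo $\ZZ^2$ is a covering $F\to T$ of
degree $n-1$.  The half turn descends to $F$, where it covers the map
$x\mapsto-x$ of $T$.

The sides become arcs $e_1,\dots,e_n$ that cut $F$ into a disk.  So
$H_1(F;\ZZ/2)$ has dimension $n$, and a class is determined by its
intersection numbers with the $e_i$.  Since $\iota$ preserves each
$e_i$, it acts trivially on $H_1(F;\ZZ/2)$.  Moreover, the gluing of
the side $v_jv_{j+1}$ identifies $v_{j+1}$ with $v_{j+n}=\iota(v_j)$.
Hence $\iota$ permutes the punctures of $F$ transitively.

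Next we choose the monodromy.  The group $\pi_1(T)$ has finitely many
subgroups of index $n-1$, so some power $A^k$, with $k\geq1$, lifts to
a homeomorphism $\psi$ of $F$.  Passing to a further power, we may
assume that $\psi$ fixes every puncture and acts trivially on
$H_1(F;\ZZ/2)$.  Set
\[ \varphi=\iota\circ\psi, \qquad \Phi(x,t)=(\varphi(x),t+k), \qquad
   M=(F\times\RR)/\langle\Phi\rangle. \]
Then $M$ is an orientable bundle with fiber $F$.  It has one end,
because $\varphi$ is transitive on punctures.

Lift the hyperbolic metric on $T\times\RR$ to $F\times\RR$.  The map
$\Phi$ covers $(x,t)\mapsto(-A^kx,t+k)$, which is an isometry by (E3).
So $\Phi$ is an isometry, and $M$ is a complete hyperbolic manifold
$\HH^3/\Gamma$.  The square $\Phi^2$ covers the deck transformation
$(x,t)\mapsto(A^{2k}x,t+2k)$.  Therefore the double cover
$(F\times\RR)/\langle\Phi^2\rangle$ of $M$ is a finite cover of
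$\HH^3/\Gamma_E$.  It follows that $M$ has finite volume, and that we
may take $\Gamma$ to have an index two subgroup which has finite index
in $\Gamma_E$.  Now (E1) and Lemma~\ref{lem:rational} give
item~\eqref{item:rat}.

Truncate the cusp, so that $M$ and $F$ are compact, and place the arcs
$e_i$ in one fiber.  This fiber meets the exterior of the arcs in a
single disk.  Cutting the exterior along the disk leaves a copy of
$F\times[0,1]$, which is a handlebody.  So the exterior is a
handlebody, and the $e_i$ form a tunnel system.  A homotopy of $e_i$
into $\bdy M$ would lift to $F\times\RR$ and project to a homotopy of
$e_i$ into $\bdy F$.  That is impossible, as some closed curve in $F$
crosses $e_i$ exactly once.  This gives item~\eqref{item:sys}.

Finally, $\varphi$ acts trivially on $H_1(F;\ZZ/2)$, so
\[ H_1(M;\ZZ/2)\cong H_1(F;\ZZ/2)\oplus\ZZ/2 \]
has dimension $n+1$.  By \eqref{eq:homology}, every tunnel system has
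at least $n$ arcs, which gives item~\eqref{item:num}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:slide} to the manifold and tunnel system
of Lemma~\ref{lem:bundle}.  The result is again a system of $n$
tunnels.  The unique geodesic homotopic to each tunnel has a
transverse self--intersection, so no tunnel is isotopic to a geodesic.
\end{proof}

\end{document}
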